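\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The minimum forcing number of perfect matchings in Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}
The minimum forcing number of a graph is the least number of edges that lie
together in exactly one perfect matching. Diwan [Discrete Math. 342 (2019)
1060--1062] determined it for the hypercube, and asked for tight bounds for
other bipartite graphs. We prove that a Cartesian product $G$ of two or more
bipartite graphs, each with a perfect matching and at most $m$ vertices, has
minimum forcing number at least $|G|/(2m)$. This is sharp for every even $m$ and
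every number of factors, and $m=2$ is the hypercube. Asymptotically the same
bound holds for non-bipartite factors. We obtain the exact value for all even
tori and all cubic grids, in every dimension. For an arbitrary grid of fixed
dimension, we show that the minimum forcing number has the order of the volume
divided by the second longest side. The main tool is linear algebra with
non-commuting edge weights.

\section{Introduction}

A set $S$ of edges of a perfect matching $M$ is a \emph{forcing set} of $M$ if no
other perfect matching contains $S$. The \emph{minimum forcing number} $f(G)$ is
the smallest size of a forcing set of any perfect matching of $G$. We write $|G|$
for the number of vertices of $G$. The \emph{Cartesian product}
$G_1\cp\cdots\cp G_d$ has vertex set $V(G_1)\times\cdots\times V(G_d)$, two
vertices being adjacent when they are adjacent in one coordinate and equal in the
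others. A product of paths $P_n$ is a \emph{grid}, a product of cycles $C_n$ is a
\emph{torus}, and the product of $d$ copies of $P_2$ is the hypercube $Q_d$.

Forcing numbers come from chemistry~\cite{HKZ}, and products have been among the
main examples in their study. The work of Pachter and Kim~\cite{PK} gives
$f(P_n\cp P_n)=n/2$ for even $n$. Afshani et al.~\cite{AHM} gave upper bounds for
rectangles, which Shi, Zhang and Liu~\cite{SZL} recently showed to be exact.
Riddle~\cite{R} treated two-dimensional even tori and hypercubes of even
dimension. Diwan~\cite{D} proved the conjecture of Pachter and Kim that
$f(Q_d)=2^{d-2}$ for all $d\ge2$, using a weighted adjacency matrix of small rank,
and asked whether this gives tight bounds for other bipartite graphs.
Mohammadian~\cite{Mo}, Shi and Zhang~\cite{SZ}, and Tian and Zhang~\cite{TZ}
applied the method to $H\cp P_2$, $H\cp C_{2k}$ and $H\cp P_k$, respectively,
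where $H$ is bipartite and has a weighted adjacency matrix whose square is the
identity. This hypothesis fails as soon as two vertices of $H$ have exactly one
common neighbor, so it excludes almost all grids and tori. Some non-bipartite
prisms are also treated in~\cite{TZ}.

In this paper, we show that the hypercube theorem is the first case of a theorem
on products in general. If $d\ge2$ and $G_1,\ldots,G_d$ are any bipartite graphs
with perfect matchings, then
\[
f(G_1\cp\cdots\cp G_d)\ \ge\ \frac{|G_1|\cdots|G_d|}{2\max_i|G_i|}
\]
(Theorem~\ref{bip}). For non-bipartite factors, the bound holds up to rounding,
with the maximum replaced by the next odd prime power (Theorem~\ref{gen}). The
method is tight for both classical families. For even $n$, and for even
$4\le n_1\le\cdots\le n_d$, we get
\[
f(P_n\cp\cdots\cp P_n)=\frac{n^{d-1}}2,\qquad
f(C_{n_1}\cp\cdots\cp C_{n_d})=n_1\cdots n_{d-1}
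\]
in every dimension $d\ge2$ (Theorems~\ref{torus} and~\ref{cube}). Adding an
isoperimetric argument, we show that every grid $G$ of even order with sides
$2\le n_1\le\cdots\le n_d$ satisfies
\[
\frac{|G|}{2000\sqrt{d}\;n_{d-1}}\ \le\ f(G)\ \le\ \frac{|G|}{2n_{d-1}}
\]
(Theorem~\ref{box}). The factor $\sqrt d$ is necessary.

Like Diwan, we bound the order of an induced subgraph with a unique perfect
matching by a rank. The new step is to let the weights be matrices, and to make
the weighted adjacency matrix nilpotent, with an index that does not grow with the
number of factors. For this we use matrices that commute up to a root of unity.
Such matrices were used by Tikaradze~\cite{Ti} to extend Huang's theorem on
induced subgraphs of the hypercube~\cite{H} to powers of directed cycles.

\section{Products of bipartite graphs}

If $S$ is a forcing set in $G$, then $G-V(S)$ has a unique perfect matching. So
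if every induced subgraph with a unique perfect matching omits at least $k$
vertices, then $f(G)\ge k/2$.

Call the two classes of a bipartite graph black and white. When such a graph has
a unique perfect matching, its edges can be listed as $u_1v_1,\ldots,u_kv_k$,
with every $u_i$ black, so that
\begin{equation}\label{order}
u_i\mbox{ is adjacent to }v_j\mbox{ only if }j\le i.
\end{equation}
Indeed, draw an arc from $i$ to $j\ne i$ whenever $u_iv_j$ is an edge. A directed
cycle would give a second perfect matching, so this digraph is acyclic.

A \emph{weighting} of $G$ is a matrix $A$ made of square blocks $A_{uv}$ of a
common size $s\ge1$, indexed by pairs of vertices, such that $A_{uv}$ is invertible
if $uv$ is an edge and is zero otherwise. No relation between $A_{uv}$ and
$A_{vu}$ is required. The weighting is \emph{scalar} if $s=1$. Entries are complex
unless another field is specified.

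\begin{lem}\label{rank}
Let $G$ be a bipartite graph with a weighting $A$ such that $A^m=0$. Then every
induced subgraph of $G$ with a unique perfect matching omits at least $|G|/m$
vertices.
\end{lem}

\pf Let $H$ be such a subgraph, with vertices listed as in~(\ref{order}). The
matrices $(A_{u_iv_j})$ and $(A_{v_iu_j})$ are block triangular with invertible
diagonal blocks. So the principal submatrix of $A$ on $V(H)$ is invertible, and
$\dim\ker A\le s(|G|-|H|)$. On the other hand,
$s|G|=\dim\ker A^m\le m\dim\ker A$.
\epf

Let $m\ge2$ and let $\omega$ be a primitive $m$th root of unity. Define
$m\times m$ matrices $\Gamma,\Delta$ by $\Gamma e_j=e_{j+1}$ and
$\Delta e_j=\omega^je_j$, with indices modulo $m$. Then $\Gamma^m=\Delta^m=I$ and
$\Delta\Gamma=\omega\Gamma\Delta$. For any two commuting matrices $B,C$, we have
\begin{equation}\label{potter}
(B\otimes\Gamma+C\otimes\Delta)^m=(B^m+C^m)\otimes I.
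\end{equation}
This is Potter's identity~\cite{P}. The summands $X=B\otimes\Gamma$ and
$Y=C\otimes\Delta$ satisfy $YX=\omega XY$. Hence, for $0<j<m$, the coefficient of
$X^jY^{m-j}$ in $(X+Y)^m$ is the Gaussian binomial coefficient
$\prod_{l=1}^j(1-\omega^{m+1-l})/(1-\omega^l)$, which is zero.

\begin{lem}\label{product}
Let $m\ge2$. If each $G_i$ has a weighting $A_i$ with $A_i^m=c_iI$, then
$G_1\cp\cdots\cp G_d$ has a weighting $A$ with $A^m=(c_1+\cdots+c_d)I$.
\end{lem}

\pf By induction it is enough to take $d=2$. Put
\[
A=A_1\otimes I\otimes\Gamma+I\otimes A_2\otimes\Delta,
\]
and group its rows and columns by the vertices of $G_1\cp G_2$. The block in
position $((u,v),(u',v))$ is $(A_1)_{uu'}\otimes I\otimes\Gamma$, the block in
position $((u,v),(u,v'))$ is $I\otimes(A_2)_{vv'}\otimes\Delta$, and all other
blocks vanish. So $A$ is a weighting. Since $A_1\otimes I$ and $I\otimes A_2$
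commute, (\ref{potter}) gives $A^m=(c_1+c_2)I$.
\epf

The weightings of the factors come from the next lemma. For real matrices it is
due to Hassani Monfared and Mallik~\cite{MM}. We need other fields, and give an
algebraic form of their Jacobian argument.

\begin{lem}\label{spectrum}
Let $F$ be an algebraically closed field of characteristic other than $2$. Let
$G$ be any graph with a matching that misses at most one vertex, and let
$\Lambda=-\Lambda$ be a set of $|G|$ elements of $F$. Then $G$ has a
skew-symmetric scalar weighting over $F$ whose set of eigenvalues is $\Lambda$.
\end{lem}

\pf Write $|G|=2k+e$ with $e\in\{0,1\}$, so that
$\Lambda\setminus\{0\}=\{\pm\lambda_1,\ldots,\pm\lambda_k\}$. Form a
skew-symmetric matrix with indeterminates $\pm z_j$ on the $j$th edge of the
matching and $\pm t$ on all other edges. By skew-symmetry, its characteristic
polynomial has the form
\[
x^e\bigl(x^{2k}+\phi_1(z,t)x^{2k-2}+\cdots+\phi_k(z,t)\bigr).
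\]
At $t=0$ it equals $x^e\prod_j(x^2+z_j^2)$. Choose $\alpha_j\in F$ with
$\alpha_j^2=-\lambda_j^2$. We need a solution in $F$ of
\[
\phi_j(z,t)=\phi_j(\alpha,0)\quad(1\le j\le k),\qquad tz_1\cdots z_k\ne0.
\]
The $\phi_j(z,0)$ are the elementary symmetric functions of
$z_1^2,\ldots,z_k^2$. Their Jacobian at $z=\alpha$ is therefore
$\pm\prod_j(2\alpha_j)\prod_{i<j}(\alpha_i^2-\alpha_j^2)\ne0$. By Hensel's lemma,
the equations have a solution in power series $z_j(t)\in F[[t]]$ with
$z_j(0)=\alpha_j\ne0$. So the whole system has a solution in the extension field
$F((t))$. By the Nullstellensatz, it has one in $F$.
\epf

\begin{thm}\label{bip}
Let $G=G_1\cp\cdots\cp G_d$, where $d\ge2$ and each $G_i$ is a bipartite graph
with a perfect matching, and let $m=\max_i|G_i|$. Then $G$ has a weighting $A$
with $A^m=0$. Consequently, every induced subgraph of $G$ with a unique perfect
matching omits at least $|G|/m$ vertices, and
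\[
f(G)\ge\frac{|G|}{2m}.
\]
\end{thm}

\pf Since $d\ge2$, there are non-zero complex numbers $c_1,\ldots,c_d$ with sum
zero. As $m$ is even, the $m$ distinct roots of $x^m=c_i$ come in opposite pairs.
Let $\Lambda_i$ consist of $|G_i|/2$ of these pairs. By Lemma~\ref{spectrum},
$G_i$ has a scalar weighting $A_i$ with eigenvalues $\Lambda_i$. They are
distinct, so $A_i$ is diagonalizable and $A_i^m=c_iI$. Now apply
Lemmas~\ref{product} and~\ref{rank}.
\epf

Lemma~\ref{rect} below shows that $f(G)=|G|/(2m)$ whenever two of the factors are
$P_m$, whatever the other factors are.

\section{Products of arbitrary graphs}

A non-bipartite graph with a unique perfect matching can have a singular
weighting~\cite{TZ}. Its skew-symmetric scalar weightings, however, are all
nonsingular, since the Pfaffian has exactly one non-zero term (see~\cite{IMA}).
We therefore return to scalar weights. We combine the factors by a Kronecker sum,
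as is usual in minimum rank problems~\cite{AIM}, and keep the number of
eigenvalues bounded by placing them in a finite field.

\begin{thm}\label{gen}
Let $G=G_1\cp\cdots\cp G_d$, where each $G_i$ is any graph with a matching that
misses at most one vertex. Let $q\ge\max_i|G_i|$ be an odd prime power. Then every
induced subgraph of $G$ with a unique perfect matching omits at least
$\lfloor|G|/q\rfloor$ vertices. In particular, if $|G|$ is even, then
$f(G)\ge\frac12\lfloor|G|/q\rfloor$.
\end{thm}

\pf Write $|G_i|=2k_i+e_i$ with $e_i\in\{0,1\}$, and note that $2k_i\le q-1$.
Fix a set of $|G_i|$ elements of $\mathbb F_q$ that is closed under negation. Let
$\Lambda_i$ be this set multiplied by a uniformly random non-zero element of
$\mathbb F_q$, independently for each $i$. Let $\nu$ be the number of tuples in
$\Lambda_1\times\cdots\times\Lambda_d$ with sum zero.

A non-trivial additive character $\chi$ of $\mathbb F_q$ has mean $-1/(q-1)$ on
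the non-zero elements. Summing over all additive characters, we get
\[
\E\nu=\frac1q\sum_\chi\prod_{i=1}^d\E\sum_{\lambda\in\Lambda_i}\chi(\lambda)
=\frac{|G|}q+\frac{q-1}q\prod_{i=1}^d\Bigl(e_i-\frac{2k_i}{q-1}\Bigr)
>\frac{|G|}q-1,
\]
because each factor in the last product lies in $[-1,1]$. So we can fix the sets
$\Lambda_i$ with $\nu\ge\lfloor|G|/q\rfloor$.

Over the algebraic closure of $\mathbb F_q$, take the weighting $A_i$ of $G_i$
with eigenvalues $\Lambda_i$ given by Lemma~\ref{spectrum}. Then
\[
A=\sum_{i=1}^d I\otimes\cdots\otimes A_i\otimes\cdots\otimes I
\]
is a skew-symmetric scalar weighting of $G$. Tensor products of eigenvectors of
the $A_i$ form an eigenbasis of $A$, so $A$ has rank $|G|-\nu$. An induced
subgraph with a unique perfect matching gives a nonsingular principal submatrix
of $A$, and so has at most $|G|-\nu$ vertices.
\epf

By the prime number theorem, we may take $q=(1+o(1))m$ as $m=\max_i|G_i|$ grows.
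The bound is thus asymptotically sharp, uniformly in the number of factors.

\section{Tori}

All our upper bounds come from one construction, in which neighboring copies of a
graph $K$ receive the two opposite matchings of a family of cycles. Suppose that
$Z\subseteq V(K)$, and that $\sigma$ is a permutation of $V(K)\setminus Z$ taking
every vertex to one of its neighbors. The \emph{successors} of $v\notin Z$ are
$\sigma(v)$ and the neighbors of $\sigma(v)$ other than $v$.

\begin{lem}\label{upper}
Let $K$ and $H$ be bipartite, let $Z$ and $\sigma$ be as above, and suppose that
$Z$ is empty or $K[Z]\cp H$ has a perfect matching. Let
$Z\subseteq T\subseteq V(K)$. Suppose that $V(K)\setminus T$ can be linearly
ordered so that each successor of each $v\notin T$ either lies in $T$ or comes
after $v$. Then $f(K\cp H)\le|T||H|/2$.
\end{lem}

\pf Name the color classes of $K\cp H$ so that at most half of $T\times V(H)$ is
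black. The map $(v,h)\mapsto(\sigma(v),h)$ permutes the vertices with $v\notin Z$
and exchanges the colors. Match each black vertex among these to its image, and
add a perfect matching of $K[Z]\cp H$. This gives a perfect matching $M$. Let $S$
consist of the edges of $M$ whose black end is in $T\times V(H)$.

If $S$ is not a forcing set, some $M$-alternating cycle contains no edge of $S$.
Traverse it so that the edges of $M$ go from black to white. If $(v,h)$ and
$(v',h')$ are consecutive black vertices on it, then $v,v'\notin T$ and $v'$ is a
successor of $v$. So $v'$ comes after $v$. This cannot hold all the way around a
cycle.
\epf

\begin{thm}\label{torus}
If $4\le n_1\le\cdots\le n_d$ are even, then
$f(C_{n_1}\cp\cdots\cp C_{n_d})=n_1\cdots n_{d-1}$.
\end{thm}

\pf Let $\Pi$ be the permutation matrix of the rotation of $C_{2k}$ by one step,
and let $\zeta^k=-1$. With $\Gamma$ and $\Delta$ of size $k$, the matrix
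$\Pi\otimes\Gamma+\zeta\Pi^{-1}\otimes\Delta$ is a weighting of $C_{2k}$.
By~(\ref{potter}), its $k$th power is $(\Pi^k-\Pi^{-k})\otimes I=0$. So, for
$m=n_d/2$, every factor has a weighting whose $m$th power vanishes.
Lemmas~\ref{product} and~\ref{rank} give the lower bound.

For the upper bound, apply Lemma~\ref{upper} to $K=C_{n_d}$, with $H$ the product
of the other factors. Take $Z=\emptyset$, $\sigma(v)=v+1$ modulo $n_d$,
$T=\{0,1\}$, and the order $2,3,\ldots,n_d-1$.
\epf

\section{Grids}

In this section, $G=P_{n_1}\cp\cdots\cp P_{n_d}$ is a grid of even order, with
$d\ge2$ and $2\le n_1\le\cdots\le n_d$. Every grid has a Hamiltonian path, so a
grid of even order has a perfect matching.

The matching in the next lemma is built from concentric rings, as in~\cite{PK}.
For a cube it is the pyramid configuration considered by Hartarsky, Lichev and
Toninelli~\cite{HLT}.

\begin{lem}\label{rect}
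Let $H$ be bipartite and $2\le b\le c$. If $b$ is odd, assume that
$P_{c-b+1}\cp H$ has a perfect matching. Then $f(P_c\cp P_b\cp H)\le c|H|/2$.
\end{lem}

\pf Let $K=P_c\cp P_b$ have vertices $(x,y)$ with $1\le x\le c$ and $1\le y\le b$.
Put $k=\lceil b/2\rceil$. For $r\le b/2$, the vertices with
$\min(x,y,c+1-x,b+1-y)=r$ form a rectangular ring. Let $\sigma$ move each vertex
one step counterclockwise along its ring. The set $Z$ of remaining vertices is
empty if $b$ is even, and is the path $\{(x,k):k\le x\le c+1-k\}$ if $b$ is odd.
The map $\sigma$ moves right, up, left and down, respectively, on the regions
\begin{align*}
R_1&:\quad x-y\ge0,\quad x+y\le c,\quad y\le b/2,\\
R_2&:\quad x-y\ge c-b+1,\quad x+y\ge c+1,\\
R_3&:\quad x-y\le c-b,\quad x+y\ge b+2,\quad y\ge b/2+1,\\
R_4&:\quad x-y\le-1,\quad x+y\le b+1.
\end{align*}
Let
\[
T=\{(r,r),(r+1,r):1\le r<k\}\cup\{(x,k):k\le x\le c+1-k\}.
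\]
Then $Z\subseteq T$ and $|T|=c$. Order the vertices first by the index of their
region, and within $R_1,R_2,R_3,R_4$ by $x,y,-x,-y$, respectively, breaking ties
arbitrarily. A successor of $v$ in the same region comes after $v$. By
Lemma~\ref{upper}, it remains to show that a successor $(x,y)$ of $v$ in an
earlier region lies in $T$.

If $v\in R_2$, then $x+y\ge c+1$, so $(x,y)\notin R_1$.

If $v\in R_3$, then $x-y\le c-b$ and $y\ge b/2$. So $(x,y)\notin R_2$, and if
$(x,y)\in R_1$, then $y=b/2=k$ and $(x,y)\in T$.

If $v\in R_4$, then $x+y\le b+1$ and $x-y\le1$. So $(x,y)\notin R_3$. If
$(x,y)\in R_1\cup R_2$, then it is $(r,r)$ or $(r+1,r)$ for some $r\le b/2$, and
these vertices lie in $T$.
\epf

\begin{lem}\label{odd}
For odd $n\ge3$, the path $P_n$ has a scalar weighting $A$ with $A^n=0$.
\end{lem}

\pf Let $n=2k+1$. Label the vertices in order by the monomials
$x^k,x^{k-1},x^{k-1}y,\ldots,y^{k-1},y^k$, of degrees alternately $k$ and $k-1$.
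Let $A$ act as $D=\partial_x-\partial_y$ in degree $k$, and as multiplication by
$x+y$ in degree $k-1$. Its matrix is a weighting of $P_n$. Since $D$ commutes with
multiplication by $x+y$, we have $A^{2k}=(x+y)^kD^k=0$ in degree $k-1$. Hence
$A^{2k+1}=0$ in both degrees.
\epf

\begin{thm}\label{cube}
If at least two sides of the grid $G$ are even, then
\[
\frac{|G|}{2n_d}\le f(G)\le\frac{|G|}{2n_{d-1}}.
\]
If also $n_{d-1}=n_d$, then $f(G)=n_1\cdots n_{d-1}/2$. In particular, the
$d$-dimensional cubic grid of even side $n$ has minimum forcing number
$n^{d-1}/2$.
\end{thm}

\pf By Theorem~\ref{bip}, the product of the even paths has a weighting whose
$n_d$th power vanishes. So does each odd path, by Lemma~\ref{odd}. The lower bound
follows from Lemmas~\ref{product} and~\ref{rank}. The upper bound is
Lemma~\ref{rect}, with $b=n_{d-1}$ and $c=n_d$.
\epf

When one side is much longer than the others, the upper bound is the one of the
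right order. To prove this, we use the fact that the matching extends to the whole
grid. Write
\[
G=B\cp P_L,\qquad L=n_d,\qquad N=|B|,\qquad
\rho=(n_1^2+\cdots+n_{d-1}^2)^{1/2}.
\]
For $U\subseteq V(B)$, let $\partial U$ be the set of vertices of $B$ outside $U$
that have a neighbor in $U$. We need an isoperimetric inequality of a standard
kind, which we prove by Bobkov's induction~\cite{B}.

\begin{lem}\label{iso}
For all $U\subseteq V(B)$, we have $|\partial U|\ge\min(|U|,N-|U|)/\rho$.
\end{lem}

\pf Put $J(p)=p(1-p)$. For $g:V(B)\to[0,1]$, let $D_ig(v)$ be the maximum of $0$
and the differences $g(u)-g(v)$, over neighbors $u$ of $v$ in direction $i$. With
$\E$ denoting the average over vertices, we claim that
\begin{equation}\label{bobkov}
J(\E g)\le\E\Bigl(J(g)^2+\sum_i(n_iD_ig/2)^2\Bigr)^{1/2}.
\end{equation}
For a single path, let $\delta=\max g-\min g$. Walking from a minimum of $g$ to a
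maximum shows that $\E(n_1D_1g)\ge\delta$. Also
$J(\E g)-\E J(g)=\operatorname{Var}g\le\delta^2/4$, and $J(\E g)+\E J(g)\le1$. So
\[
J(\E g)^2\le(\E J(g))^2+(\E(n_1D_1g/2))^2,
\]
and~(\ref{bobkov}) follows from the convexity of the Euclidean norm.

For several paths, let $\E'$ be the average over the last coordinate, and put
$\bar g=\E'g$. In each other direction, $\E'D_ig\ge D_i\bar g$. By convexity of
the norm and the case of one path,
\[
\E'\Bigl(J(g)^2+\sum_i(n_iD_ig/2)^2\Bigr)^{1/2}
\ge\Bigl(J(\bar g)^2+\sum_{i\text{ not last}}(n_iD_i\bar g/2)^2\Bigr)^{1/2}.
\]
Induction applied to $\bar g$ proves~(\ref{bobkov}).

Now let $g$ be the indicator of $U$. The left side of~(\ref{bobkov}) is at least
$\min(|U|,N-|U|)/(2N)$, and the right side is at most $\rho|\partial U|/(2N)$.
\epf

Call the $L$ copies of $B$ in $G$ \emph{layers}. As in Riddle's method~\cite{R},
we compare initial segments of an ordering of the black vertices with their
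neighborhoods. Here we do so layer by layer.

\begin{lem}\label{window}
Let $S$ be a forcing set of a perfect matching $M$ of $G$, and let
$r=\lceil48\rho\rceil$. Any $2r+2$ consecutive layers contain at least $N/10$
white ends of edges of $S$.
\end{lem}

\pf Let $W$ be the set of white ends of $S$. Suppose that the layers
$t_0-r,\ldots,t_0+r+1$ contain $w<N/10$ vertices of $W$.

List the black vertices of $G-V(S)$ as in~(\ref{order}), followed by the black
ends of $S$. If $X$ is an initial segment of this list, and $Y$ is the set of its
partners in $M$, then
\begin{equation}\label{closed}
\mbox{every neighbor of a vertex of $X$ lies in $Y\cup W$.}
\end{equation}
Let $x_t,y_t,w_t$ count the vertices of $X,Y,W$ in layer $t$, and put
\[
a_t=x_t+x_{t+1},\qquad b_t=\min(a_t,N-a_t),\qquad h_t=\sum_{j\le t}(y_j-x_j).
\]
Two consecutive layers contain one black and one white copy of each vertex of
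$B$. So $a_{t_0}$ takes every value from $0$ to $N$ as $X$ grows. Fix $X$ with
$a_{t_0}=\lfloor N/2\rfloor$.

We have $h_0=h_L=0$. For other $t$, we have $h_t=p_t-p'_t$, where $p_t$ counts
the vertices of $X$ in layer $t+1$ matched into layer $t$, and $p'_t$ counts those
in layer $t$ matched into layer $t+1$. In particular,
$|h_t|\le\lceil N/2\rceil\le3N/4$.

We first find a small value of $b_t$ on each side of $t_0$. The vertices of $X$
in layers $t$ and $t+1$ project onto a set $U$ of $a_t$ vertices of $B$. In these
two layers, the white copy of each vertex of $U\cup\partial U$ has a neighbor in
$X$. By~(\ref{closed}) and Lemma~\ref{iso},
$a_t+b_t/\rho\le y_t+y_{t+1}+w_t+w_{t+1}$, that is,
\[
b_t/\rho\le h_{t+1}-h_{t-1}+w_t+w_{t+1}.
\]
Summing over $|t-t_0|\le r$ gives $\sum b_t\le\rho(3N+2w)\le3.2\rho N$. Hence
there are $t_1,t_2$ with $t_0-r\le t_1<t_0<t_2\le t_0+r$ and
\begin{equation}\label{small}
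b_{t_1}+b_{t_2}\le3.2\rho N/r\le N/15.
\end{equation}

Next, put
\[
g_t=h_t-\tfrac12(x_{t+1}-x_t)=(p_t-\tfrac12x_{t+1})-(p'_t-\tfrac12x_t).
\]
Each of the $a_t$ vertices of $X$ in layers $t$ and $t+1$ contributes $\pm\frac12$
to $g_t$, with a sign that does not depend on $X$. Let $\epsilon\in\{-1,0,1\}$ be
the number of white vertices minus the number of black vertices in layer $1$. If
$X$ were the set of all black vertices, then $y_t-x_t$ and $x_{t+1}-x_t$ would
both be $(-1)^{t-1}\epsilon$, and $g_t$ would be $\epsilon/2$ for every $t$. For
our set $X$, therefore, $|g_t|\le a_t/2$ and $|g_t-\epsilon/2|\le(N-a_t)/2$. Thus
$g_t$ is within $b_t/2$ of $0$ or of $\epsilon/2$, and
\begin{equation}\label{flux}
g_{t_2}-g_{t_1}\le\tfrac12(b_{t_1}+b_{t_2}+|\epsilon|).
\end{equation}

Applied to the edges between layers, (\ref{closed}) gives
$y_t+w_t\ge\max(x_{t-1},x_{t+1})$. So, for $t_1<t\le t_2$,
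\begin{align*}
g_t-g_{t-1}+w_t&=y_t+w_t-\tfrac12(x_{t-1}+x_{t+1})\\
&\ge\tfrac12|x_{t+1}-x_{t-1}|=\tfrac12|a_t-a_{t-1}|\ge\tfrac12|b_t-b_{t-1}|.
\end{align*}
Summing, $g_{t_2}-g_{t_1}+w\ge b_{t_0}-\frac12(b_{t_1}+b_{t_2})$.
With~(\ref{small}) and~(\ref{flux}), this yields
\[
w\ge\lfloor N/2\rfloor-|\epsilon|/2-N/15.
\]
If $N$ is even then $\epsilon=0$, and otherwise $N\ge3$. In both cases
$w\ge N/6-N/15=N/10$, a contradiction.
\epf

\begin{thm}\label{box}
Every grid $G$ of even order with sides $2\le n_1\le\cdots\le n_d$, where
$d\ge2$, satisfies
\[
\frac{|G|}{2000\,(n_1^2+\cdots+n_{d-1}^2)^{1/2}}\le f(G)\le\frac{|G|}{2n_{d-1}}.
\]
\end{thm}

\pf The upper bound is again Lemma~\ref{rect}. Its hypothesis holds, because for
odd $b$ the grid $P_{c-b+1}\cp H$ has order of the same parity as $|G|$.

For the lower bound, note that $\rho\ge2$, so $2r+2\le100\rho$ in
Lemma~\ref{window}. If $L\ge100\rho$, there are at least $L/(200\rho)$ disjoint
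sets of $2r+2$ consecutive layers, and the lemma gives $f(G)\ge NL/(2000\rho)$.
If $L<100\rho$, apply Theorem~\ref{gen} with a prime $q$ such that $L<q<2L$. This
gives $f(G)\ge\frac12\lfloor N/2\rfloor\ge N/6\ge NL/(600\rho)$.
\epf

We have not tried to optimize the constant $2000$, but the dependence on the
dimension cannot be improved. Let $G=Q_k\cp P_L$, with $k\ge3$ odd and $L\ge k^2$.
Partition $Q_k$ into symmetric chains~\cite{BTK}. Each is a path of even order
$b\le k+1$, and on its product with $P_L$ we take the permutation $\sigma$ of
Lemma~\ref{rect}. Outside the first and last $k+1$ layers, $\sigma$ moves a vertex
to the next layer if its $Q_k$-coordinate has fewer than $k/2$ ones, and to the
previous layer otherwise. Let $T$ consist of these $2k+2$ layers and all vertices
with exactly $(k-1)/2$ ones. A successor of $v\notin T$ either lies in $T$, or
moves in the same direction as $v$ and is further along in that direction. So
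Lemma~\ref{upper}, with $H$ a single vertex, gives
$f(G)\le|T|/2=O(|G|/\sqrt k)$.

Several questions are left open. We do not know whether the bound of
Theorem~\ref{bip} holds exactly for non-bipartite factors. For grids with unequal
longest sides we have only the order of magnitude. In three dimensions, it is
natural to ask whether $f(P_a\cp P_b\cp P_c)=(\frac12+o(1))ac$ when $a\le b\le c$
and $a$ tends to infinity. Finally, Diwan asked for a combinatorial proof for
hypercubes of odd dimension. We do not give one, and the same question can now be
asked for Theorem~\ref{bip}.

\end{document}
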